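\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hq}{\hat{q}}
\newcommand{\hn}{\hat{\nabla}}

\begin{document}

\title[Standard supersymmetric Kundt configurations]{A short proof of the characterization of standard supersymmetric Kundt configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

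\begin{abstract}
We give a short, self-contained proof of the theorem of Murcia and Shahbazi that determines the conformally Brinkmann metrics on $\R^2\times X$ carrying an adapted real Killing spinor. After a conformal rescaling, the spinor exists precisely when one explicit one-form has unit length and one connection form vanishes. Three wedge products of the structure equations turn the second condition into the equations of the theorem. The proof also shows that the surface $X$ is a hyperbolic plane or a parabolic cylinder, never a hyperbolic cylinder, and that the universal cover of the space-time has global Siklos coordinates.
\end{abstract}

\maketitle


\section{Introduction}

\subsection*{Motivation and context}

A \emph{real Killing spinor} on a Lorentzian four-manifold $(M,g)$ is a non-zero section $\varepsilon$ of a bundle of irreducible real Clifford modules such that:
\begin{equation}
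\label{eq:Killing}
\nabla^g_V\varepsilon=\frac{\lambda}{2}\,V\cdot\varepsilon\, ,\qquad V\in TM\, ,
\end{equation}
for a real constant $\lambda\neq 0$. This is the supersymmetry condition of minimal AdS supergravity in four dimensions. Its local study goes back to Siklos \cite{Siklos} and to Gibbons and Ruback \cite{GR}. By the work of Lewandowski \cite{Lew}, Baum and Leitner \cite{BL} and Leitner \cite{Leitner} on twistor and Killing spinors, such a spinor is locally conformally equivalent to a parallel one. Araneda and Murcia \cite{AM} have used this fact, together with the normal form of pp-waves, to obtain the local form of the metric even when $\lambda$ is a function.

Murcia and Shahbazi \cite{MS} took up the global problem. They considered conformally Brinkmann metrics on $\R^2\times X$ with complete transverse surfaces, and Killing spinors whose Dirac current is the null coordinate field. They called the resulting triples \emph{standard supersymmetric Kundt configurations} (Definition \ref{def:standard} below) and characterized them in \cite[Theorem 1.1]{MS}; see also \cite{Shahbazi}. Their proof starts from the equivalence, established in \cite{CLS}, between \eqref{eq:Killing} and a differential system for a \emph{parabolic pair} of one-forms. It solves that system by expanding a Lie derivative of the four-dimensional metric, eliminating an auxiliary one-form and integrating a Hessian equation on $X$. The purpose of this note is to prove the theorem directly from \eqref{eq:Killing}, without any of these steps.

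\subsection*{Main results}

Let $X$ be a connected oriented surface, with exterior derivative $\dd_X$, and let $(x_u,x_v)$ be the coordinates of $\R^2$. We write $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. A \emph{family} is a tensor field on $X$ that depends smoothly on $x_u\in\R$; we omit the parameter from the notation. The following is \cite[Theorem 1.1]{MS}, with a sharper last assertion.

\begin{theorem}
\label{thm:main}
A standard conformally Brinkmann space-time $(\R^2\times X,g)$ carries a spinor $\varepsilon$ making it a standard supersymmetric Kundt configuration with Killing constant $\lambda$ if and only if:
\begin{equation}
\label{eq:metric}
g=\cH\,\dd x_u\otimes\dd x_u+e^{\cF}\dd x_u\odot(\dd x_v+\beta)+q\, ,\qquad
q=\frac{1}{4\lambda^2}\,\dd_X\cF\otimes\dd_X\cF+e^{\cF}\omega\otimes\omega\, ,
\end{equation}
where $\omega$ is a family of closed one-forms and the family of one-forms $\beta$ obeys:
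\begin{equation}
\label{eq:beta}
\dd_X\beta=\frac{e^{-\cF}}{4\lambda^2}\,\big\langle\partial_{x_u}(\ast_q\dd_X\cF)+\ast_q\,\partial_{x_u}\dd_X\cF\, ,\,\dd_X\cF\big\rangle_q\,\nu_q\, .
\end{equation}
Here $\ast_q$ and $\nu_q$ are the Hodge operator and the area form of $q$. In that case, for every $x_u$ the surface $(X,q)$ is the hyperbolic plane of scalar curvature $-2\lambda^2$ or its quotient by a cyclic parabolic group. It is thus an elementary hyperbolic surface, diffeomorphic to $\R^2$ or to $\R\times S^1$.
\end{theorem}

The proof has two steps. Lemma \ref{lemma:conformal} replaces $\varepsilon$ by a parallel spinor of $e^{-\cF}g$ subject to one algebraic condition. Lemma \ref{lemma:screen} identifies the differential equations of the theorem with the vanishing of a single connection form. Both lemmas are equivalences, so they serve for both implications. Apart from the definitions, we use only the conformal change of the Levi-Civita connection and the fact that a local isometry from a complete Riemannian manifold to a connected one is a covering.

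The idea of the first step is not new. We differentiate the relation between a spinor and its Dirac current as in \cite[Proposition 4.3]{BL}, and the algebraic condition appears in two-spinor form in \cite[Equation (4.9)]{AM}. The connection form of the second step is that of the screen bundle, whose role in the theory of pp-waves is explained in \cite{Leistner,LS}. Parallel spinors on standard Brinkmann space-times were studied through parabolic pairs in \cite{MS2}. What we add is the observation that the identities \eqref{eq:wedges} give the theorem directly on the given product $\R^2\times X$, with no change of coordinates and no curvature computation.

The argument also explains Equation \eqref{eq:beta}: it is the integrability condition for removing the crossed term of the metric. This yields a global version of the local normal form of \cite{Siklos,AM}.

\begin{corollary}
\label{cor:Siklos}
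The universal cover of a standard supersymmetric Kundt configuration is isometric to $\{(x_u,v,w,y)\in\R^4\mid y>0\}$ with a Siklos metric:
\begin{equation*}
\frac{1}{\lambda^2y^2}\big(\cK(x_u,w,y)\,\dd x_u\otimes\dd x_u+\dd x_u\odot\dd v+\dd w\otimes\dd w+\dd y\otimes\dd y\big)\, .
\end{equation*}
\end{corollary}

\subsection*{Future directions of research}

By Corollary \ref{cor:Siklos}, a standard configuration is a Siklos space-time or a cyclic quotient of one. It would be natural to classify these quotients up to isometry, and to extend the global statement to the non-constant Killing functions of \cite{AM}. We do not consider the evolution problem studied in the second half of \cite{MS}, which is independent of Theorem \ref{thm:main}.


\section{Standard supersymmetric Kundt configurations}

We first fix conventions, then pass to a conformally rescaled metric, and finally prove the two results stated above.

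\subsection{General theory}

Let $(M,g)$ be oriented and time-oriented, of signature $(-+++)$. As in \cite{MS}, a spinor bundle is the bundle associated to some spin structure through the module $\R^4$ of $\mathrm{Cl}(3,1)\simeq\mathrm{Mat}(4,\R)$. In Clifford products we identify vectors with one-forms, and we have:
\begin{equation}
\label{eq:Clifford}
\xi\cdot\eta+\eta\cdot\xi=2g(\xi,\eta)\, ,\qquad
[\xi\cdot\eta,\zeta]=2g(\eta,\zeta)\,\xi-2g(\xi,\zeta)\,\eta\, .
\end{equation}
A frame with constant inner products trivializes the spinor bundle locally. In that trivialization the spin connection is $\nabla^g_V=\partial_V+\Gamma_V$, where $\Gamma_V$ is the unique bivector such that $[\Gamma_V,e]=\nabla^g_Ve$ for every member $e$ of the frame.

The \emph{Dirac current} of a spinor $s$ is the vector $U_s$ defined by $g(U_s,V)=B(V\cdot s,s)$, where $B$ is the invariant symplectic pairing for which Clifford multiplication is skew. Its metric dual is the one-form denoted by $u$ in \cite{MS}. We need only the following standard pointwise fact:
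\begin{equation}
\label{eq:current}
s\neq 0\quad\Longrightarrow\quad U_s \text{ is non-zero, null and future-directed, and } U_s\cdot s=0\, .
\end{equation}

\begin{remark}
To verify \eqref{eq:current}, represent an orthonormal basis $e_0,\dots,e_3$, with $e_0$ future-directed, by orthogonal matrices $\gamma_0,\dots,\gamma_3$. Then $\gamma_0$ is skew and the others are symmetric. With $B(s,t)=-\langle s,\gamma_0t\rangle$ we get $U_s=|s|^2e_0-\sum_{i=1}^3\langle\gamma_is,\gamma_0s\rangle e_i$. The matrices $\gamma_i\gamma_j$, for $1\leq i<j\leq 3$, and $\gamma_0\gamma_1\gamma_2\gamma_3$ are skew. Hence $\gamma_1s,\gamma_2s,\gamma_3s,\gamma_1\gamma_2\gamma_3s$ form an orthogonal basis of vectors of length $|s|$, and $\gamma_0s$ is orthogonal to the last one. Expanding $\gamma_0s$ in this basis gives $U_s\cdot s=0$, and so $U_s$ is null.
\end{remark}

\begin{definition}[\cite{MS}]
\label{def:standard}
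A \emph{standard conformally Brinkmann space-time} is $M=\R^2\times X$ with a metric:
\begin{equation}
\label{eq:standard}
g=\cH\,\dd x_u\otimes\dd x_u+e^{\cF}\dd x_u\odot(\dd x_v+\beta)+q\, ,
\end{equation}
where $\cH$ and $\cF$ are families of functions, $\beta$ is a family of one-forms and $q$ is a family of complete Riemannian metrics. A spinor $\varepsilon$ is \emph{adapted} if $U_\varepsilon=\partial_{x_v}$. If $\varepsilon$ is an adapted solution of \eqref{eq:Killing} in some spinor bundle, then $(M,g,\varepsilon)$ is a \emph{standard supersymmetric Kundt configuration}.
\end{definition}

In \cite{MS} the crossed term is written as $\alpha=e^{\cF}\beta$. We take $\partial_{x_v}$ to be future-directed, which amounts to fixing the sign of $B$. Note that completeness of $q$ is part of the definition, so it is a hypothesis in both implications of Theorem \ref{thm:main}, as it is in the proof given in \cite{MS}.

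\subsection{The rescaled Brinkmann metric}

Let $g$ be any metric of the form \eqref{eq:standard}, and put:
\begin{equation*}
\hg:=e^{-\cF}g=\dd x_u\odot\theta+\hq\, ,\qquad
\theta:=\dd x_v+\beta+\tfrac12e^{-\cF}\cH\,\dd x_u\, ,\qquad \hq:=e^{-\cF}q\, .
\end{equation*}
From now on, Clifford products and metric duals refer to $\hg$, and $\hn$ denotes its Levi-Civita connection. The forms $\dd x_u$ and $\theta$ are null and have inner product $1$. Both are orthogonal to $T^{\ast}X$, on which the inner product is that of $\hq$. The form $\dd x_u$ is closed and dual to the Killing field $\partial_{x_v}$, so $\hn\dd x_u=0$.

Define two families of one-forms by:
\begin{equation*}
a:=\frac{e^{-\cF/2}}{2\lambda}\,\dd_X\cF=-\frac1\lambda\,\dd_Xe^{-\cF/2}\, ,\qquad b:=\ast_qa=\ast_{\hq}\,a\, .
\end{equation*}
Note that $\dd_Xa=0$. We denote $\partial_{x_u}$ by a prime, and begin by rewriting the statement of the theorem in this notation.

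\begin{lemma}
\label{lemma:rewrite}
Equations \eqref{eq:metric} and \eqref{eq:beta} hold for some family $\omega$ of closed one-forms if and only if:
\begin{equation}
\label{eq:system}
|a|_{\hq}=1\, ,\qquad \dd_Xb=0\, ,\qquad \dd_X\beta=a'\wedge a+b'\wedge b\, .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:metric} says that $\hq=a\otimes a+\omega\otimes\omega$. This means that $|a|_{\hq}=1$ and $\omega=\pm b$, with a constant sign because $\R\times X$ is connected. Next put $f=2\lambda e^{\cF/2}$, so that $\dd_X\cF=fa$ and $\ast_q\dd_X\cF=fb$. The right-hand side of \eqref{eq:beta} is:
\begin{equation*}
f^{-2}\big((fb)'+\ast_q(fa)'\big)\wedge fb=b'\wedge b+\ast_q(a')\wedge\ast_qa=b'\wedge b+a'\wedge a\, .\qedhere
\end{equation*}
\end{proof}

We identify the spinor bundles of $\hg$ and $g$ by multiplying orthonormal frames by $e^{-\cF/2}$. Clifford multiplication by a vector $V$ with respect to $g$ then becomes $e^{\cF/2}V\cdot{}$.

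\begin{lemma}
\label{lemma:conformal}
The spinor $\varepsilon=e^{\cF/4}\psi$ is an adapted Killing spinor of $g$ if and only if $\psi$ has Dirac current $\partial_{x_v}$ with respect to $\hg$ and satisfies:
\begin{equation*}
\hn\psi=0\, ,\qquad a\cdot\psi=\psi\, .
\end{equation*}
\end{lemma}

\begin{proof}
The current of $\varepsilon$ for $g$ equals that of $\psi$ for $\hg$, because its components are multiplied by $e^{\cF/2}$ and the frame by $e^{-\cF/2}$. We may therefore assume that both are $\partial_{x_v}$. Then $\dd x_u\cdot\psi=0$ by \eqref{eq:current}.

For any vector field $W$, the conformal change of the Levi-Civita connection gives:
\begin{equation*}
e^{\cF/2}\,\nabla^g_V(e^{-\cF/2}W)=\hn_VW+\tfrac12\dd\cF(W)\,V-\tfrac12\hg(V,W)\,\dd\cF^{\sharp}\, .
\end{equation*}
By \eqref{eq:Clifford}, it follows that $\nabla^g_V=\hn_V+\frac14\big(V\cdot\dd\cF-\dd\cF(V)\big)$ on spinors. Hence $\nabla^g_V\varepsilon=e^{\cF/4}\big(\hn_V\psi+\frac14V\cdot\dd\cF\cdot\psi\big)$. Since $\dd\cF=\cF'\dd x_u+2\lambda e^{\cF/2}a$, Equation \eqref{eq:Killing} is equivalent to:
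\begin{equation}
\label{eq:rescaled}
\hn_V\psi=V\cdot\chi\, ,\qquad \chi:=\tfrac{\lambda}{2}\,e^{\cF/2}(\psi-a\cdot\psi)\, .
\end{equation}
It remains to see that \eqref{eq:rescaled} forces $\chi=0$. We have $\dd x_u\cdot\chi=0$, because $\dd x_u$ anticommutes with $a$. Differentiating $\dd x_u\cdot\psi=0$ along $V=\partial_{x_u}$ then gives:
\begin{equation*}
0=\dd x_u\cdot V\cdot\chi=2\chi-V\cdot\dd x_u\cdot\chi=2\chi\, .\qedhere
\end{equation*}
\end{proof}

Suppose now that $|a|_{\hq}=1$. Then $(\dd x_u,\theta,a,b)$ is a global coframe and $\hg=\dd x_u\odot\theta+a\otimes a+b\otimes b$. Since $\hn$ is metric and $\dd x_u$ is parallel, there are one-forms $\phi,\kappa_1,\kappa_2$ on $M$ such that:
\begin{equation}
\label{eq:structure}
\hn a=\phi\otimes b+\kappa_1\otimes\dd x_u\, ,\qquad
\hn b=-\phi\otimes a+\kappa_2\otimes\dd x_u\, ,\qquad
\hn\theta=-\kappa_1\otimes a-\kappa_2\otimes b\, .
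\end{equation}
We will never need to compute $\kappa_1$ or $\kappa_2$.

\begin{lemma}
\label{lemma:screen}
If $|a|_{\hq}=1$, then \eqref{eq:system} holds if and only if $\phi=0$.
\end{lemma}

\begin{proof}
Replacing $\otimes$ by $\wedge$ in \eqref{eq:structure} gives $\dd a$, $\dd b$ and $\dd\theta$. The forms $\kappa_1$ and $\kappa_2$ drop out of the following combinations:
\begin{equation}
\label{eq:wedges}
\begin{aligned}
\phi\wedge b\wedge\dd x_u&=\dd x_u\wedge\dd a&&=0\, ,\\
-\phi\wedge a\wedge\dd x_u&=\dd x_u\wedge\dd b&&=\dd x_u\wedge\dd_Xb\, ,\\
2\,\phi\wedge a\wedge b&=\dd x_u\wedge\dd\theta-a\wedge\dd a-b\wedge\dd b&&=\dd x_u\wedge(\dd_X\beta-a'\wedge a-b'\wedge b)\, .
\end{aligned}
\end{equation}
The last column uses that $\dd=\dd_X+\dd x_u\wedge\partial_{x_u}$ on families and that three-forms on $X$ vanish. A one-form is zero exactly when its products with $b\wedge\dd x_u$, $a\wedge\dd x_u$ and $a\wedge b$ are all zero, so the lemma follows.
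\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lemma:rewrite} and \ref{lemma:screen}, the equivalence to be proved is that an adapted Killing spinor exists if and only if $|a|_{\hq}=1$ and $\phi=0$.

\smallskip\noindent
\emph{Necessity.} Let $\psi$ be as in Lemma \ref{lemma:conformal}. It has no zeros, since its current has none. From $a\cdot\psi=\psi$ we get $|a|^2_{\hq}\,\psi=a\cdot a\cdot\psi=\psi$, so $|a|_{\hq}=1$. Differentiating $a\cdot\psi=\psi$, and using $\hn\psi=0$ and $\dd x_u\cdot\psi=0$, we get:
\begin{equation*}
0=(\hn_Va)\cdot\psi=\phi(V)\,b\cdot\psi\, .
\end{equation*}
As $b\cdot b=1$, this gives $\phi=0$.

\smallskip\noindent
\emph{Sufficiency.} Take the trivial spin structure defined by the global coframe $(\dd x_u,\theta,a,b)$, so that these four forms act on $M\times\R^4$ as constant matrices. Let $\psi\neq0$ be a constant spinor in the image of the non-zero matrix $(1+a)\cdot\dd x_u$. Then $a\cdot\psi=\psi$ and $\dd x_u\cdot\psi=0$. Since $\phi=0$, Equations \eqref{eq:Clifford} and \eqref{eq:structure} give:
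\begin{equation*}
\hn_V\psi=\Gamma_V\cdot\psi=-\tfrac12\big(\kappa_1(V)\,a+\kappa_2(V)\,b\big)\cdot\dd x_u\cdot\psi=0\, .
\end{equation*}
The future-directed null vectors $U_\psi$ and $\partial_{x_v}$ both annihilate $\psi$. They are therefore orthogonal by \eqref{eq:Clifford}, and hence positive multiples of each other. Both have constant components in our frame, so after multiplying $\psi$ by a constant we have $U_\psi=\partial_{x_v}$. By Lemma \ref{lemma:conformal}, $e^{\cF/4}\psi$ is an adapted Killing spinor.

\smallskip\noindent
\emph{The transverse surface.} Fix $x_u$ and put $y=e^{-\cF/2}$, so that $\dd_Xy=-\lambda a$. On the universal cover $\widetilde X$ choose a function $w$ with $\dd_Xw=\lambda b$. Then:
\begin{equation*}
q=\frac{\dd_Xw\otimes\dd_Xw+\dd_Xy\otimes\dd_Xy}{\lambda^2y^2}\, .
\end{equation*}
Thus $(w,y)$ is a local isometry from $\widetilde X$ to the upper half-plane of scalar curvature $-2\lambda^2$. Since $q$ is complete, this map is a covering, and hence an isometry. Deck transformations of $\widetilde X$ preserve $y$ and $\dd_Xw$, so they form a discrete group of translations $w\mapsto w+c$. This group is trivial or infinite cyclic. Accordingly, $X$ is the hyperbolic plane or a parabolic cylinder.
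\end{proof}

\begin{remark}
Hyperbolic cylinders, which are listed in \cite{MS} as a third possibility, do not occur. The form $\dd y/y$ descends to the quotient of the half-plane by a dilation, but it is not exact there, whereas $\cF$ is a function on $X$. The other two cases do occur: take $\cF=-2\log y$, $\omega=\lambda^{-1}\dd w$ and $\beta=0$ on the half-plane or on its quotient by $w\mapsto w+1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:Siklos}]
Normalize $w$ to vanish at a fixed point of $\widetilde X$, so that it depends smoothly on $x_u$. Since $\dd w=\dd_Xw+w'\dd x_u$ and $\dd y=\dd_Xy+y'\dd x_u$, we have:
\begin{equation*}
\lambda^2y^2g\equiv\dd x_u\odot(\lambda^2\dd x_v+\sigma)+\dd w\otimes\dd w+\dd y\otimes\dd y\, ,\qquad
\sigma:=\lambda^2\beta-w'\dd_Xw-y'\dd_Xy\, ,
\end{equation*}
modulo multiples of $\dd x_u\otimes\dd x_u$ that do not depend on $x_v$. By \eqref{eq:system}:
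\begin{equation*}
\dd_X\sigma=\lambda^2(\dd_X\beta-a'\wedge a-b'\wedge b)=0\, .
\end{equation*}
Hence $\sigma=\dd_Xh$ for a family $h$ of functions on $\widetilde X$. Put $v=\lambda^2x_v+h$, so that $\dd x_u\odot(\lambda^2\dd x_v+\sigma)\equiv\dd x_u\odot\dd v$. For each $x_u$ the map $(w,y)$ is a diffeomorphism from $\widetilde X$ onto the half-plane. Therefore $(x_u,v,w,y)$ is a diffeomorphism from $\R^2\times\widetilde X$ onto $\{y>0\}\subset\R^4$, and in these coordinates $g$ has the stated form.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AM} B.~Araneda and \'A.~J.~Murcia, \emph{Generalized Siklos space-times}, arXiv:2407.01359.

\bibitem{BL} H.~Baum and F.~Leitner, \emph{The twistor equation in Lorentzian spin geometry}, Math. Z. \textbf{247} (2004), arXiv:math/0305063.

\bibitem{CLS} V.~Cort\'es, C.~Lazaroiu and C.~S.~Shahbazi, \emph{Spinors of real type as polyforms and the generalized Killing equation}, Math. Z. \textbf{299} (2021), arXiv:1911.08658.

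\bibitem{GR} G.~W.~Gibbons and P.~J.~Ruback, \emph{Classical gravitons and their stability in higher dimensions}, Phys. Lett. B \textbf{171} (1986).

\bibitem{Leistner} T.~Leistner, \emph{Screen bundles of Lorentzian manifolds and some generalisations of pp-waves}, J. Geom. Phys. \textbf{56} (2006), arXiv:math/0507048.

\bibitem{LS} T.~Leistner and D.~Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. \textbf{364} (2016), arXiv:1306.0120.

\bibitem{Leitner} F.~Leitner, \emph{Imaginary Killing spinors in Lorentzian geometry}, J. Math. Phys. \textbf{44} (2003), arXiv:math/0302024.

\bibitem{Lew} J.~Lewandowski, \emph{Twistor equation in a curved spacetime}, Class. Quantum Grav. \textbf{8} (1991).

\bibitem{MS2} \'A.~Murcia and C.~S.~Shahbazi, \emph{Parallel spinor flows on three-dimensional Cauchy hypersurfaces}, arXiv:2109.13906.

\bibitem{MS} \'A.~Murcia and C.~S.~Shahbazi, \emph{Supersymmetric Kundt four manifolds and their spinorial evolution flows}, arXiv:2209.04396.

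\bibitem{Shahbazi} C.~S.~Shahbazi, \emph{Torsion parallel spinors on Lorentzian four-manifolds and supersymmetric evolution flows on bundle gerbes}, dissertation, Universit\"at Hamburg, arXiv:2507.06228.

\bibitem{Siklos} S.~T.~C.~Siklos, \emph{Lobatchevski plane gravitational waves}, in \emph{Galaxies, axisymmetric systems and relativity} (M.~A.~H.~MacCallum, ed.), Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
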